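\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{ex}[theo]{\indent Example}
\newtheorem{ass}[theo]{\indent Assumption}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}


\begin{document}
\title[Short term memory with synaptic facilitation]{Short term memory in a system of neurons with synaptic facilitation: a short proof and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the short term memory theorem of Galves, L\"ocherbach, Pouzat and Presutti for a mean-field network of $N$ neurons with synaptic facilitation. The probabilistic part consists of one application of Gronwall's lemma and one exponential martingale estimate. The stability part follows from a change of variable.

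Two of the three assertions of that theorem are false as stated, and we prove them in corrected, optimal form. A burst of a single neuron violates the stated deviation bound, and the active equilibrium attracts if and only if a crossing condition holds. The third assertion, which expresses short term memory, is proved as stated, with a better bound.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the network introduced by Galves, L\"ocherbach, Pouzat and Presutti (2020) \cite{GLPP}. Each of its $N$ neurons carries a membrane potential and a residual calcium concentration. A spike raises the calcium of the neuron that emits it, and thereby strengthens the effect of that neuron's later spikes. For large $N$ the potential and the mean calcium follow a planar differential equation. The network remembers a stimulus by following this equation towards an active equilibrium.

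Mean-field equations for dynamic synapses go back to Tsodyks et al.\ (1998) \cite{TPM}, and Mongillo et al.\ (2008) \cite{MBT} proposed facilitation as a mechanism of working memory. Later mathematical work includes Schmutz (2022) \cite{Sch} on mean-field limits, Andr\'e and Pouzat (2024) \cite{AP} on quasi-stationarity, and Cormier et al.\ (2026) \cite{CLS} on synaptic depression. These papers treat other models, and we know of no other proof or correction of the main theorem of \cite{GLPP}.

That result, Theorem 2.5 of \cite{GLPP}, has three items. (Statements and numbering refer to the arXiv version dated September 13, 2019.) \emph{It cannot be proved in full as stated, because the first two items are false.} The situation is as follows.

\begin{itemize}
\item Item 1 bounds the probability of a deviation of size $\varepsilon N^{-1/5}$ from the limit by $C_Te^{-c\varepsilon^2\sqrt N}$. This fails for every admissible choice of the parameters. We show that the correct power of $N$ in the exponent is $2/5$, and that $\sqrt N$ is correct for deviations of size $\varepsilon$. Our bound is optimal under the hypotheses of \cite{GLPP}, up to a constant in the exponent.
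\item Item 2 says that the origin and the active equilibrium are locally attracting. For the active equilibrium this can fail if the null-clines touch without crossing. We prove it under a necessary and sufficient condition, which the proof in \cite{GLPP} uses tacitly.
\item Item 3 is the statement about short term memory. We prove it with no change of hypotheses.
\end{itemize}

The argument of \cite{GLPP} couples the network to an auxiliary particle system. It then uses Lyapunov bounds, three martingales, two iterations over short time intervals, the Bernstein inequality of Dzhaparidze and van Zanten (2001) \cite{DZ}, and a division of the phase plane into five regions. We need none of this. The potential and the mean calcium of the network itself solve the limit equation up to martingale terms, and Gronwall's lemma applies globally because only the calcium of the \emph{limit} has to be bounded. We use no result of \cite{GLPP}.

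The methods are classical. Combining Gronwall's lemma with a martingale estimate is due to Kurtz (1970) \cite{Ku}. For the version with exponential martingales see Darling and Norris (2008) \cite{DN} and, for bounded jumps, Foxall (2016) \cite{Fo}. Our treatment of unbounded jumps is a variant of the truncation of Fuk and Nagaev (1971) \cite{FN}; see also Fan et al.\ (2012) \cite{FGL}. The lower bound is an instance of the principle of a single big jump, see Nagaev (1969) \cite{Na}. Using a maximum of rescaled coordinates as a Lyapunov function is a known device for monotone systems, see Rantzer et al.\ (2013) \cite{RRD}.

{\bf Organisation of the paper.}
Section 2 contains the model and the results. The main theorem is proved in Sections 3--5. Section 6, which is not needed for that proof, shows that the two corrections cannot be avoided.

\section{Overview of the paper}
\subsection{Description of the model}
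Fix $\alpha,\beta,\lambda>0$ and a spiking rate $\varphi$. The hypotheses are those of \cite{GLPP}.

\begin{ass}\label{ass:1}
The function $\varphi:\R_+\to\R_+$ is bounded by $K$, is Lipschitz with constant $L$, and vanishes at $0$ and nowhere else.
\end{ass}

\begin{ass}\label{ass:2}
All potentials start from the same value $u_0>0$. The initial calcium concentrations $R^N_0(j)$, $1\le j\le N$, are i.i.d.\ with a law $g_0$ on $\R_+$ that has mean $r_0$ and satisfies $\int e^{3\mu r}g_0(dr)<\infty$ for some $\mu>0$.
\end{ass}

Let $\bM^j$, $j\ge1$, be independent Poisson random measures on $\R_+^2$ of intensity $ds\,dz$, independent of the initial data. In this model every spike adds the same amount to all $N$ potentials. Hence the potentials $U^N_t(i)$ of \cite{GLPP} have a common value $U^N_t$, and the dynamics reads
\begin{equation}\label{eq:dyn}
\begin{aligned}
U^N_t&=u_0-\beta\int_0^tU^N_s\,ds+\frac\alpha N\sum_{j=1}^N\int_0^tR^N_{s-}(j)\,dZ^j_s,\\
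R^N_t(j)&=R^N_0(j)-\lambda\int_0^tR^N_s(j)\,ds+Z^j_t,\\
Z^j_t&=\int_0^t\int_0^\infty1_{\{z\le\varphi(U^N_{s-})\}}\,\bM^j(ds,dz).
\end{aligned}
\end{equation}
Only the atoms with $z\le K$ matter, so the solution is constructed uniquely from one atom to the next. The spike counts $Z^j$ have intensity $\varphi(U^N_{t-})$ and no common jumps. We write $\bar R^N_t=\frac1N\sum_jR^N_t(j)$.

\subsection{Large population limits}
The limit of a typical neuron is described in \cite{GLPP} by
\[
U_t=u_0-\beta\int_0^tU_s\,ds+\alpha\int_0^t\E[\varphi(U_s)R_s]\,ds,
\]
\[
R_t=R_0-\lambda\int_0^tR_s\,ds+\int_0^t\int_0^\infty1_{\{z\le\varphi(U_{s-})\}}\,\bM(ds,dz),
\]
where $R_0$ has law $g_0$ and $\bM$ is an independent copy of $\bM^1$. The first equation forces $U_t=u_t$ to be deterministic. With $r_t=\E R_t$, taking expectations gives
\begin{equation}\label{eq:ode}
u'=-\beta u+\alpha\varphi(u)r,\qquad r'=-\lambda r+\varphi(u).
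\end{equation}
This system is locally Lipschitz and preserves $\R_+^2$. Its solution satisfies
\[
r_t\le r_*:=r_0+K/\lambda,\qquad u_t\le u_0+\alpha Kr_*/\beta,
\]
so it is unique and global, and it determines $R$. The quantity to be controlled is
\[
\Delta^N_T=\sup_{t\le T}\left(|U^N_t-u_t|+|\bar R^N_t-r_t|\right).
\]

\subsection{Modeling short term memory}
The equilibria of \eqref{eq:ode} are the points $(x,\varphi(x)/\lambda)$ with $f(x)=x$, where
\[
f=\kappa\varphi^2,\qquad\kappa=\frac{\alpha}{\beta\lambda}.
\]
An equilibrium is locally attracting if all trajectories starting in some neighbourhood of it in $\R_+^2$ converge to it.

\begin{ass}\label{ass:3}
The function $\varphi$ is non-decreasing and differentiable, and $\varphi'(0)>0$. For some $D>0$, the equation $D\varphi^2(x)=x$ has exactly three solutions in $\R_+$.
\end{ass}

Here is our version of Theorem 2.5 of \cite{GLPP}.

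\begin{theo}\label{theo:main}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold.

1. For every $T>0$ there is $c_T>0$ with the following property. Given $\gamma\in[0,1/3[$ and $\varepsilon>0$, there is $N_0$ such that for $N\ge N_0$,
\begin{equation}\label{eq:upper}
\P\left(\Delta^N_T\ge\varepsilon N^{-\gamma}\right)\le\exp\left(-c_T\sqrt{\varepsilon N^{1-\gamma}\log N}\right)\le\exp\left(-\varepsilon^2N^{(1-\gamma)/2}\right).
\end{equation}

2. Let Assumption \ref{ass:3} hold as well, and let $\alpha\ge D\beta\lambda$. Then $f(x)=x$ has at least three solutions. It has a largest solution $u^{max}$, and we set $r^{max}=\varphi(u^{max})/\lambda$. The origin is locally attracting for \eqref{eq:ode}. The point $(u^{max},r^{max})$ is locally attracting if and only if
\begin{equation}\label{eq:cross}
f(x)>x\ \text{ on }\ ]a,u^{max}[\ \text{ for some }a\in[0,u^{max}[.
\end{equation}
When there are exactly three solutions, \eqref{eq:cross} holds as soon as $f(x)>x$ for one $x$, and in particular whenever $\alpha>D\beta\lambda$.

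3. In the setting of item 2, let $R^N_0(j)=r_0$ for all $j$, and let $(u_0,r_0)$ lie in the domain of attraction of $(u^{max},r^{max})$. For $\varepsilon>0$ set
\[
t_1=\inf\{t:|u_t-u^{max}|+|r_t-r^{max}|<\varepsilon\}.
\]
Then there is $N_0$ such that for $N\ge N_0$,
\[
\P\left(|U^N_{t_1}-u^{max}|\ge2\varepsilon\ \text{ or }\ |\bar R^N_{t_1}-r^{max}|\ge2\varepsilon\right)\le e^{-c_{t_1+1}\sqrt{\varepsilon N\log N}}\le e^{-\varepsilon^2\sqrt N}.
\]
\end{theo}

Item 1 of \cite{GLPP} claims that, for $T>1$ and $N$ large,
\begin{equation}\label{eq:claimed}
\P\left(\Delta^N_T\ge\varepsilon N^{-1/5}\right)\le C_Te^{-c\varepsilon^2\sqrt N}.
\end{equation}
Taking $\gamma=1/5$ in \eqref{eq:upper} gives this threshold, and taking $\gamma=0$ gives this right-hand side with $C_T=c=1$. The next theorem shows that one cannot have both.

\begin{theo}\label{theo:lower}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and fix $T>0$, $\gamma\in[0,1/3[$ and $\varepsilon>0$. For all large $N$,
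\[
\P\left(\Delta^N_T\ge\varepsilon N^{-\gamma}\right)\ge\exp\left(-7\sqrt{\varepsilon N^{1-\gamma}/\alpha}\;\log N\right).
\]
If $g_0(dr)=e^{-r}dr$, then for all large $N$,
\[
\P\left(\Delta^N_T\ge\varepsilon N^{-\gamma}\right)\ge\exp\left(-7\sqrt{\varepsilon N^{1-\gamma}\log N/\alpha}\right).
\]
\end{theo}

Since $N^{2/5}\log N=o(\sqrt N)$, the first bound contradicts \eqref{eq:claimed} for every $g_0$. The second shows that the order of the first exponent in \eqref{eq:upper} cannot be improved under Assumption \ref{ass:2}.

\subsection{Constants}
The constants $C_T$ and $c_T$ depend only on $T$ and on $\alpha,\beta,\lambda,\varphi,g_0,\mu$. The rank from which $N$ counts as large may also depend on $u_0$, $\varepsilon$ and $\gamma$.

\section{Comparison of the particle system with the limit equation}
Put $d\tilde Z^j_s=dZ^j_s-\varphi(U^N_s)\,ds$ and
\[
S=\sum_{j=1}^N(R^N_0(j)-r_0),\qquad M^1_t=\sum_{j=1}^N\int_0^tR^N_{s-}(j)\,d\tilde Z^j_s,\qquad M^2_t=\sum_{j=1}^N\tilde Z^j_t.
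\]
Let $A^N_T$ be the largest of $|S|$, $\sup_{t\le T}|M^1_t|$ and $\sup_{t\le T}|M^2_t|$.

\begin{prop}\label{prop:gronwall}
With $\Lambda=\beta+\lambda+L+\alpha(K+Lr_*)$, we have
\[
\Delta^N_T\le(2+\alpha)e^{\Lambda T}A^N_T/N.
\]
\end{prop}

\begin{proof}
By \eqref{eq:dyn},
\begin{align*}
U^N_t&=u_0+\int_0^t\left(-\beta U^N_s+\alpha\varphi(U^N_s)\bar R^N_s\right)ds+\frac\alpha NM^1_t,\\
\bar R^N_t&=r_0+\int_0^t\left(-\lambda\bar R^N_s+\varphi(U^N_s)\right)ds+\frac1N(S+M^2_t).
\end{align*}
Subtract the integrated form of \eqref{eq:ode}, and note that
\[
|\varphi(U^N_s)\bar R^N_s-\varphi(u_s)r_s|\le K|\bar R^N_s-r_s|+Lr_*|U^N_s-u_s|.
\]
Thus $d_t=|U^N_t-u_t|+|\bar R^N_t-r_t|$ satisfies $d_t\le(2+\alpha)A^N_T/N+\Lambda\int_0^td_s\,ds$ for $t\le T$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Stationary solutions of the limit equation}
\begin{proof}[Proof of the second item of Theorem \ref{theo:main}]
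{\it Step 1. Fixed points.} Since $f(x)\le\kappa\min(Lx,K)^2$, we have $f(x)<x$ for small $x>0$ and for large $x$. At the two positive solutions $y_1<y_2$ of $D\varphi^2(x)=x$ we have $f(y_i)=(\kappa/D)y_i\ge y_i$. So $f$ has a fixed point in each of $\{0\}$, $]0,y_1]$ and $[y_2,\infty[$. By continuity there is a smallest positive fixed point $x_1$ and a largest one $u^{max}$, and
\begin{equation}\label{eq:below}
f(x)<x\quad\text{on }\ ]0,x_1[\ \text{ and on }\ ]u^{max},\infty[.
\end{equation}
If there are exactly three fixed points, $f(x)-x$ has constant sign on $]x_1,u^{max}[$. This gives the last assertion of item 2.

{\it Step 2. A change of variable.} Set $w=\kappa\lambda^2r^2$. Then \eqref{eq:ode} becomes
\[
u'=\beta(G-u),\qquad w'=2\lambda(G-w),\qquad G=\sqrt{f(u)w},
\]
and the equilibria are the points $u=w=x$ with $f(x)=x$. Let $p=\min(u,w)$ and $q=\max(u,w)$. As $f$ is non-decreasing,
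\[
\sqrt{pf(p)}\le G\le\sqrt{qf(q)}.
\]
The functions $p$ and $q$ are locally Lipschitz in time. At almost every time, each has the derivative of a coordinate with which it coincides. Hence, with $\nu=\min(\beta,2\lambda)$, almost everywhere
\[
q'\le-\nu\big(q-\sqrt{qf(q)}\big)\ \text{ if }f(q)\le q,\qquad p'\ge\nu\big(\sqrt{pf(p)}-p\big)\ \text{ if }f(p)\ge p.
\]
So $q$ decreases while it lies in an interval where $f(x)<x$, at a speed bounded below on compact subintervals. Symmetrically, $p$ increases where $f(x)>x$. We obtain:
\begin{itemize}
\item[(i)] if $f(x)<x$ on $]a,b[$ and $q_0<b$, then $q_t\le\max(q_0,a)$ for all $t$, and $\limsup_tq_t\le a$;
\item[(ii)] if $f(x)>x$ on $]a,b[$ and $p_0>a$, then $p_t\ge\min(p_0,b)$ for all $t$, and $\liminf_tp_t\ge b$.
\end{itemize}

{\it Step 3. Conclusion.} By \eqref{eq:below} and (i), every trajectory with $q_0<x_1$ tends to the origin. Under \eqref{eq:cross}, apply (i) on $]u^{max},\infty[$ and (ii) on $]a,u^{max}[$. Every trajectory with $p_0>a$ then tends to $u=w=u^{max}$, that is, to $(u^{max},r^{max})$.

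If \eqref{eq:cross} fails, there are points $x<u^{max}$ arbitrarily close to $u^{max}$ with $f(x)\le x$. The trajectory starting from $u=w=x$ is constant if $f(x)=x$. If $f(x)<x$, it satisfies $q_t\le x$ for all $t$ by (i). In neither case does it tend to $(u^{max},r^{max})$.
\end{proof}

\section{Deviation inequalities and proof of Theorem \ref{theo:main}}
It remains to estimate $A^N_T$.

\begin{prop}\label{prop:dev}
Suppose that $0<\theta\le\mu$ and $\ell>0$ satisfy
\begin{equation}\label{eq:cond}
KT\theta^2\ell\,e^{\theta\ell/\mu}\le\mu^2.
\end{equation}
Then $\P(A^N_T\ge2\ell/\theta)\le7\exp(-\ell+C_TN\theta^2)$.
\end{prop}

\begin{proof}
The variables
\[
Y_j=1+R^N_0(j)+\bM^j(]0,T]\times[0,K])
\]
are i.i.d.\ with $\E e^{3\mu Y_1}<\infty$, and $Y_j$ bounds both $1$ and $R^N_t(j)$ for $t\le T$. Set
\[
W_j=KT\theta^2Y_j^2e^{\theta Y_j},\qquad W=\sum_{j=1}^NW_j.
\]

{\it Step 1.} Each of the four processes $\pm M^1,\pm M^2$ has the form $M=\sum_j\int H^j\,d\tilde Z^j$, with $H^j$ predictable and $|H^j|\le Y_j$ on $[0,T]$. As the $Z^j$ never jump together,
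\[
\mathcal E_t=\exp\Big(\theta M_t-\sum_{j=1}^N\int_0^t\big(e^{\theta H^j_s}-1-\theta H^j_s\big)\varphi(U^N_s)\,ds\Big)
\]
solves $d\mathcal E_t=\mathcal E_{t-}\sum_j(e^{\theta H^j_t}-1)\,d\tilde Z^j_t$. It is therefore a positive local martingale starting from $1$, and the maximal inequality gives $\P(\sup_{t\le T}\mathcal E_t\ge e^\ell)\le e^{-\ell}$. The inequality $e^y-1-y\le y^2e^{|y|}$ shows that $\mathcal E_t\ge e^{\theta M_t-W}$ for $t\le T$. Consequently
\[
\P\Big(\sup_{t\le T}M_t\ge2\ell/\theta,\ W<\ell\Big)\le e^{-\ell}.
\]

{\it Step 2.} We have $W_j\wedge\ell\le\mu Y_j$. This is clear if $Y_j\ge\ell/\mu$, and it follows from \eqref{eq:cond} otherwise. Using $e^y\le1+ye^y$, we get
\[
\E e^{W_1\wedge\ell}\le1+\E\big[W_1e^{\mu Y_1}\big]\le1+KT\theta^2\,\E\big[Y_1^2e^{2\mu Y_1}\big]\le e^{C_T\theta^2}.
\]
Since $W\ge\ell$ implies $\sum_j(W_j\wedge\ell)\ge\ell$, Markov's inequality and independence give
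\[
\P(W\ge\ell)\le\exp(-\ell+C_TN\theta^2).
\]

{\it Step 3.} The centred variable $\xi=R^N_0(1)-r_0$ satisfies $\E e^{\pm\theta\xi}\le1+\theta^2\E[\xi^2e^{\mu|\xi|}]$. After enlarging $C_T$, Markov's inequality gives
\[
\P(|S|\ge2\ell/\theta)\le2\exp(-2\ell+C_TN\theta^2).
\]
Adding this to the bound of Step 2 and the four bounds of Step 1 proves the claim.
\end{proof}

\begin{proof}[Proof of the first item of Theorem \ref{theo:main}]
Let $\delta=\varepsilon N^{-\gamma}e^{-\Lambda T}/(2+\alpha)$. By Proposition \ref{prop:gronwall}, $\Delta^N_T\ge\varepsilon N^{-\gamma}$ implies $A^N_T\ge N\delta$. Choose
\[
\ell=\sqrt{\frac{\mu N\delta\log N}{8}},\qquad\theta=\frac{2\ell}{N\delta}=\sqrt{\frac{\mu\log N}{2N\delta}},
\]
so that $\theta\ell=\frac\mu4\log N$. Since $\gamma<1/3$, we have $\theta=o(N^{-1/3})$ and $\theta/\delta\to0$. The left-hand side of \eqref{eq:cond} equals $\frac\mu4KT\theta N^{1/4}\log N$ and tends to $0$. Moreover $N\theta^2/\ell=2\theta/\delta\to0$ and $\ell\to\infty$. For large $N$, Proposition \ref{prop:dev} therefore yields
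\[
\P\left(\Delta^N_T\ge\varepsilon N^{-\gamma}\right)\le7\exp(-\ell+C_TN\theta^2)\le e^{-\ell/2}.
\]
This is the first inequality of \eqref{eq:upper}, with $c_T^2=\mu e^{-\Lambda T}/(32(2+\alpha))$. The second holds as soon as $c_T^2\log N\ge\varepsilon^3$.
\end{proof}

\begin{proof}[Proof of the third item of Theorem \ref{theo:main}]
The time $t_1$ is finite and deterministic, and by continuity $|u_{t_1}-u^{max}|+|r_{t_1}-r^{max}|\le\varepsilon$. The event in question is thus contained in $\{\Delta^N_{t_1+1}\ge\varepsilon\}$. Apply the first item with $\gamma=0$.
\end{proof}

\section{Optimality and proof of Theorem \ref{theo:lower}}
\subsection{The burst of a single neuron}
Because of facilitation, $k$ rapid spikes of one neuron raise the potential by an amount of order $k^2/N$, while their probability is only of order $e^{-O(k\log N)}$.

\begin{proof}[Proof of Theorem \ref{theo:lower}]
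Write $x=\varepsilon N^{-\gamma}$, $y=Nx/\alpha$ and $h=1/N$, and take $N$ so large that $h\le T$. Let $m>0$ be the minimum of $\varphi$ on $[u_0e^{-\beta T},\max_{t\le T}u_t+\varepsilon]$. We always have $U^N_t\ge u_0e^{-\beta t}$. So on $\{\Delta^N_T<x\}$ the spiking rate is at least $m$ throughout $[0,T]$.

Let $\rho\ge0$ and an integer $k\ge1$ satisfy
\begin{equation}\label{eq:burst}
k\rho+k(k-1)/2\ge4y,
\end{equation}
and consider the event
\[
B=\left\{R^N_0(1)\ge\rho,\ \bM^1(]0,h]\times[0,m])=k\right\}.
\]
On $B\cap\{\Delta^N_T<x\}$, each of these $k$ atoms is a spike of neuron $1$. Just before the $n$th of them, its calcium is at least $e^{-\lambda h}(\rho+n-1)$. All other spikes contribute non-negative amounts to the potential. By variation of constants and \eqref{eq:burst},
\[
U^N_h\ge e^{-\beta h}u_0+4xe^{-(\beta+\lambda)h},\qquad\text{whereas}\qquad u_h\le e^{-\beta h}u_0+\alpha Kr_*h.
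\]
Since $h/x\to0$, this gives $U^N_h-u_h\ge x$ for large $N$, a contradiction. Hence $B\subset\{\Delta^N_T\ge x\}$. If also $k\le me^{-m}N$, then $k!\le k^k$ gives
\[
\P(\Delta^N_T\ge x)\ge g_0([\rho,\infty[)\,e^{-m/N}\frac{(m/N)^k}{k!}\ge g_0([\rho,\infty[)\,N^{-2k}.
\]

For the first assertion take $\rho=0$ and $k=\lceil3\sqrt y\,\rceil$. For the second take $\rho=2\sqrt{y\log N}$ and $k=\lceil2\sqrt{y/\log N}\,\rceil$. In both cases $k=O(\sqrt N)$, and \eqref{eq:burst} holds for large $N$. The resulting lower bounds are eventually at least $e^{-7\sqrt y\log N}$ and $e^{-7\sqrt{y\log N}}$ respectively.
\end{proof}

The same mechanism locates the error in \cite{GLPP}. Step 4 of the proof of Theorem 7.1 there asserts that the quadratic variation of $\alpha M^1/N$ is $O(1/N)$ outside an event of probability $Ce^{-cN}$. But a burst of $k$ spikes contributes an amount of order $k^3/N^2$, so a burst with $k$ of order $N^{1/3}$ already exceeds that level.

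\subsection{Tangent null-clines}
The proof of Proposition 6.2 in \cite{GLPP} takes for granted that there are exactly three fixed points and that $f(x)>x$ between the two positive ones. This implies \eqref{eq:cross}, so Theorem \ref{theo:main} covers every case treated there. However, \eqref{eq:cross} does not follow from the stated hypotheses.

\begin{ex}
Let $\psi(y)=(y-1)(y-2)/(y+1)$, and define $\varphi$ by $\varphi(x)^{-2}=y+\psi(y)^2/25$ with $y=1/x$. Explicitly,
\[
\varphi(x)=\frac{5x(1+x)}{\sqrt{25x(1+x)^2+(1-x)^2(1-2x)^2}},\qquad x\ge0.
\]
This function is smooth, bounded and Lipschitz, with $\varphi(0)=0$ and $\varphi'(0)=5$. We have $|\psi|\le2$ and $|\psi'|\le5$ on $[0,2]$, and $\psi\psi'\ge0$ on $[2,\infty[$. So $y+\psi(y)^2/25$ is increasing in $y$, and $\varphi$ is increasing in $x$. Finally $\varphi^2(x)\le x$, with equality exactly at $0$, $1/2$ and $1$.

Assumptions \ref{ass:1} and \ref{ass:3} therefore hold with $D=1$. For $\alpha=\beta\lambda$ all hypotheses of item 2 in \cite{GLPP} are met, but \eqref{eq:cross} fails. By Theorem \ref{theo:main}, the point $(u^{max},r^{max})=(1,1/\lambda)$ is not locally attracting.
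\end{ex}

\end{document}
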